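\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Sph{\mathbb{S}}
\def\dd{\mathrm{d}}
\def\e{\mathrm{e}}
\def\icx{\mathrm{i}}
\def\eps{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Stirring Chaos out of a Noisy Hopf Bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

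\begin{abstract}
We study differential equations in $\R^d$ near a supercritical Hopf bifurcation of a globally attracting equilibrium, perturbed by weak and possibly degenerate white noise. We prove that the rescaled top Lyapunov exponent converges to a universal function of two numbers, the twist and the distance to the bifurcation. In the plane the noise only has to be nonzero at the equilibrium; for $d\geq3$ we add a bracket condition. When the twist is large, the exponent is positive and no two trajectories synchronize. This disproves the conjecture, going back to Arnold, Bleckert and Schenk-Hopp\'e, that parametric noise always synchronizes the Brusselator. It also yields noise-induced chaos in the Rosenzweig--MacArthur model.
\end{abstract}

\section{Introduction}

This paper asks whether two copies of an oscillator, driven by the same noise, approach each other or separate. The basic indicator is the top Lyapunov exponent $\lambda$. Here we describe the problems and the results informally; precise statements begin in Section~\ref{sec:hopf}. Two problems motivate the work.

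\begin{itemize}
\item[(M1)] Chaos induced by shear and white noise has been established for the Hopf normal form with isotropic additive noise. Chemnitz and Engel~\cite{CE} asked whether it extends to a broad, perhaps universal, class of oscillators.
\item[(M2)] The Brusselator with parametric white noise is conjectured to have a one-point random attractor and a negative top Lyapunov exponent~\cite{ABS,EO}.
\end{itemize}

We begin with (M2). The Brusselator is a standard model of chemical oscillations. In 1999, Arnold, Bleckert and Schenk-Hopp\'e~\cite{ABS} perturbed its bifurcation parameter by noise. Their simulations gave $\lambda<0$ for all parameter values examined, and they concluded that the noise destroys the Hopf bifurcation, as additive noise does for the pitchfork~\cite{CF}. Engel and Olic\'on-M\'endez~\cite{EO} record the conjecture and study finite-time instabilities. For a different stochastic Brusselator, simulations of conditioned exponents~\cite{TW} hint at a loss of stability.

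The mechanism in (M1) was isolated for kicked limit cycles by Wang and Young~\cite{WY} and explored numerically for white noise by Lin and Young~\cite{LY}. For the noisy normal form, negativity of $\lambda$ at small shear was shown in~\cite{DNR,DELR}. Positivity at large shear was proved by Chemnitz and Engel~\cite{CE} and by Baxendale~\cite{Bax}, and computer-assisted enclosures were obtained in~\cite{BCLR}. These are the results closest to ours. They rely on the exact rotational symmetry of both drift and noise. Positive exponents are also known for small perturbations of conservative systems~\cite{BG,BBPS}. The Brusselator has neither structure, and it is driven by a single Brownian motion. Since Lyapunov exponents can depend discontinuously on the system, an approximation by the normal form on finite time intervals does not determine the sign of $\lambda$.

Our two main results are as follows.

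\begin{itemize}
\item[(R1)] Near a supercritical Hopf point, and under a global stability assumption, $\lambda=\rho\sigma(\Lambda+o(1))$ as the noise intensity $\sigma$ tends to zero. Here $\rho$ is an explicit constant and $\Lambda$ is the exponent of the isotropic normal form. If $\Lambda>0$, no two trajectories synchronize.
\item[(R2)] Both parts of the conjecture in (M2) are false. They fail at the Hopf point, for all sufficiently weak noise, whenever the feed rate satisfies $a\geq230$ or $a\leq1/500$.
\end{itemize}

Thus (R1) answers (M1) for oscillators near their onset, and reduces the proof of chaos to the calculation of one normal-form coefficient.

Section~\ref{sec:hopf} reviews the deterministic bifurcation, and Section~\ref{sec:nf} the noisy normal form. Section~\ref{sec:main} contains the precise form of (R1). Section~\ref{sec:appl} treats the Brusselator and a predator--prey model, and Section~\ref{sec:final} describes the limits of the results. The longer proofs are in Appendices~\ref{app:twist}--\ref{app:sync}.

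\section{Hopf Bifurcations}
\label{sec:hopf}

Consider $\dot x=f(x,\mu)$ with $x\in\R^d$, $d\geq2$, $\mu\in\R$ and $f$ smooth. We assume:

\begin{itemize}
\item[(A1)] $f(0,0)=0$, and $Df(0,0)$ has a pair of simple, nonzero, purely imaginary eigenvalues. All other eigenvalues have negative real part.
\end{itemize}

The equilibrium persists for small $\mu$. We denote its critical eigenvalues by $\alpha(\mu)\pm\icx\omega(\mu)$, with $\omega>0$.

\begin{prop}[Normal form, see~\cite{Kuz}]
\label{prop:nf}
There is a smooth family of charts $x\mapsto(z,w)\in\C\times\R^{d-2}$, defined on a fixed neighbourhood of $0$ for small $\mu$, in which
\begin{equation}
\label{eq:nf}
\begin{aligned}
\dot z&=(\alpha+\icx\omega)z-c(\mu)|z|^2z+\cO(r^4)\;,\\
\dot w&=A(\mu)w+\cO(r|w|+r^4)\;,
\end{aligned}
\qquad r^2=|z|^2+|w|^2\;.
\end{equation}
The derivative of the first remainder is $\cO(r^3)$, and the form $\langle A(0)w,w\rangle$ is negative definite.
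\end{prop}

Indeed, in the first equation every monomial containing $w$ is nonresonant, and so is every monomial without $w$ in the second. Those of degree two and three are removed by polynomial changes of variables. For $d=2$ the variable $w$ is absent. We write $c=c(0)$ and assume:

\begin{itemize}
\item[(A2)] $\re c>0$, and the origin is globally asymptotically stable for $\dot x=f(x,0)$.
\end{itemize}

The ratio $\kappa=\im c/\re c$ is called the \texttt{twist}. We shall compute it with the following classical formula.

\begin{lem}
\label{lem:c}
Consider $\ddot u+\omega^2u=\sum_{i+j\geq2}n_{ij}u^i\dot u^j$, and let $z=\frac12(u-\icx\dot u/\omega)$ to first order. Set
\[
u_0=\frac{2(n_{20}+\omega^2n_{02})}{\omega^2}\;,\qquad
u_2=-\frac{n_{20}+\icx\omega n_{11}-\omega^2n_{02}}{3\omega^2}\;.
\]
Then
\[
-2\icx\omega c=(2n_{20}+\icx\omega n_{11})(u_0+u_2)+4\omega^2n_{02}u_2
+3n_{30}+\icx\omega n_{21}+\omega^2n_{12}+3\icx\omega^3n_{03}\;.
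\]
\end{lem}

\begin{proof}
Substitute $u=z+\bar z+u_0|z|^2+u_2z^2+\bar u_2\bar z^2+\dots$ with $\dot z=\icx\omega z-c|z|^2z+\dots$, and compare the coefficients of $|z|^2$, $z^2$ and $z^2\bar z$.
\end{proof}

\section{The Noisy Normal Form}
\label{sec:nf}

Let $B_t$ be a complex Brownian motion with generator $\frac12\Delta$. For $m,\kappa\in\R$, let $\Lambda(m,\kappa)$ be the top Lyapunov exponent of
\begin{equation}
\dd Z=\bigl(m-(1+\icx\kappa)|Z|^2\bigr)Z\,\dd t+\dd B_t\;.
\end{equation}
A tangent vector $v=|v|\e^{\icx\psi}$ satisfies $\dot v=mv-(1+\icx\kappa)(2|Z|^2v+Z^2\bar v)$. The position in the frame of this vector, $\zeta=Z\e^{-\icx\psi}$, is therefore a diffusion with generator $\cA=\frac12\Delta+\beta\cdot\nabla$, and $\dd\log|v|=q(\zeta)\,\dd t$, where
\begin{equation}
\label{eq:betaq}
\begin{aligned}
\beta(\zeta)&=\bigl(m-(1+\icx\kappa)|\zeta|^2\bigr)\zeta
+\icx\zeta\im\bigl[(1+\icx\kappa)(2|\zeta|^2+\zeta^2)\bigr]\;,\\
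q(\zeta)&=m-\re\bigl[(1+\icx\kappa)(2|\zeta|^2+\zeta^2)\bigr]\;.
\end{aligned}
\end{equation}
This diffusion is elliptic and has radial drift $(m-|\zeta|^2)|\zeta|$. It has a unique stationary law, with a smooth positive density $p$. Under this law $|\zeta|^2$ has density proportional to $\e^{ms-s^2/2}$ on $s>0$. The Furstenberg--Khasminskii formula reads
\begin{equation}
\label{eq:FK}
\Lambda(m,\kappa)=\int_{\C}q\,p\;.
\end{equation}
Complex conjugation shows that $\Lambda$ is even in $\kappa$.

\begin{thm}[{\cite[Section~3]{Bax}}]
\label{thm:Bax}
For fixed $m$, the ratio $\Lambda(m,\kappa)/|\kappa|^{2/3}$ has a positive limit as $|\kappa|\to\infty$. For fixed $\kappa$, one has $\Lambda(m,\kappa)<0$ when $|m|$ is sufficiently large.
\end{thm}

Since $q\leq m-(2-\sqrt{1+\kappa^2}\,)|\zeta|^2$, we also have $\Lambda<0$ for $m\leq0$ and $|\kappa|<\sqrt3$, as observed in~\cite{DNR}. To obtain explicit counterexamples we use the following bound, whose proof in Appendix~\ref{app:twist} is independent of Theorem~\ref{thm:Bax}.

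\begin{thm}[Explicit twist threshold]
\label{thm:twist}
If $|\kappa|\geq300$, then $\Lambda(0,\kappa)>1/10$.
\end{thm}

\section{Stochastic Hopf Bifurcations}
\label{sec:main}

\subsection{Assumptions}

We now consider the Stratonovich equation
\begin{equation}
\label{eq:SDE}
\dd X=f(X,\mu)\,\dd t+\sigma\sum_{k=1}^ng_k(X,\mu)\circ\dd W^k_t
\end{equation}
with smooth $g_k$ and independent standard Brownian motions $W^k$. Let $L$ be its generator and $f^\sigma=f+\frac12\sigma^2\sum_kDg_k\,g_k$ its It\^o drift. Let $\gamma_k\in\C$ be the $z$-component of $g_k(0,0)$.

\begin{itemize}
\item[(A3)] The number $\rho=\bigl(\frac12\re c\,\sum_k|\gamma_k|^2\bigr)^{1/2}$ is positive.
\item[(A4)] There are a continuous function $\Psi\geq1$ and a $C^2$ function $U\geq0$, both tending to infinity with $|x|$, such that for all small $|\mu|$ and $\sigma\geq0$ one has $LU\leq-\Psi^2$ outside a fixed compact set, and
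\[
\frac{|f^\sigma(x,\mu)-f^\sigma(x',\mu)|}{|x-x'|}
+\sum_k\frac{|g_k(x,\mu)-g_k(x',\mu)|^2}{|x-x'|^2}\leq\Psi(x)+\Psi(x')
\qquad(x\neq x')\;.
\]
\item[(A5)] (Only required if $d\geq3$.) Let $\hat f,\hat g_k$ be the vector fields induced by $f(\cdot,0),g_k(\cdot,0)$ on the bundle of directions $\R^d\times\Sph^{d-1}$. The $\hat g_k$ and their iterated brackets with $\hat f,\hat g_1,\dots,\hat g_n$ span the tangent space at each point of $\{0\}\times\Sph^{d-1}$.
\end{itemize}

For nondegenerate additive noise, (A5) holds as soon as the matrices $\partial_{x_i}Df(0,0)$ generate a Lie algebra containing $\mathfrak{sl}_d$. No hypoellipticity is assumed in the plane.

Assumption (A4) gives $LU\leq C-\Psi^2$ everywhere. Hence solutions do not explode, and
\begin{equation}
\label{eq:avg}
\frac1T\int_0^T\E^x\bigl[\Psi(X_t)^2\bigr]\,\dd t\leq C+\frac{U(x)}{T}\;.
\end{equation}
The process is Feller, so stationary probability measures exist. We do not need them to be unique.

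\subsection{Concentration}

The first result confines the process to a distance of order $\sqrt\sigma$ from the equilibrium. It is proved in Appendix~\ref{app:conc}.

\begin{thm}[Concentration]
\label{thm:conc}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A4)}. Fix $M>0$ and a sufficiently small neighbourhood $\cN$ of $0$. There is a $C$ such that, for all small $(\mu,\sigma)$ with $|\alpha(\mu)|\leq M\sigma$, every stationary measure $\pi$ satisfies
\[
\int_{\cN}r^8\,\dd\pi+\int_{\R^d\setminus\cN}\Psi^2\,\dd\pi\leq C\sigma^4\;.
\]
\end{thm}

\subsection{Lyapunov Exponents and Synchronization}

Let $J_t$ solve the linearization of~\eqref{eq:SDE} along $X_t$, with $J_0=\mathrm{Id}$. If $X_0$ has an ergodic stationary law $\pi$, the \texttt{top Lyapunov exponent} is the almost sure limit $\lambda(\pi)=\lim_{N\to\infty}N^{-1}\log\|J_N\|$. We consider any sequence of parameters with
\begin{equation}
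\label{eq:regime}
\mu_j\to0\;,\qquad 0<\sigma_j\to0\;,\qquad \frac{\alpha(\mu_j)}{\rho\sigma_j}\to m\in\R\;.
\end{equation}

\begin{thm}[Universal law]
\label{thm:main}
Assume {\rm(A1)--(A5)} and~\eqref{eq:regime}. For any ergodic stationary measures $\pi_j$ corresponding to $(\mu_j,\sigma_j)$,
\[
\lim_{j\to\infty}\frac{\lambda(\pi_j)}{\rho\sigma_j}=\Lambda(m,\kappa)\;.
\]
\end{thm}

The proof is in Appendix~\ref{app:main}. The fast rotation averages the noise, so that even a single Brownian motion acts isotropically. Only $\kappa$, $\rho$ and $m$ survive in the limit.

\begin{thm}[Failure of synchronization]
\label{thm:sync}
Assume in addition that $\Lambda(m,\kappa)>0$. For all sufficiently large $j$, any two solutions $X_t,X'_t$ with the same noise and distinct deterministic initial points satisfy
\begin{equation}
\label{eq:nosync}
\lim_{\delta\to0}\ \limsup_{T\to\infty}\frac1T\int_0^T\P\bigl\{|X_t-X'_t|\leq\delta\bigr\}\,\dd t=0\;.
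\end{equation}
\end{thm}

This is proved in Appendix~\ref{app:sync}. If a random point attracted both initial conditions, in the pullback or the forward sense, then $|X_t-X'_t|$ would tend to zero in probability. Thus~\eqref{eq:nosync} excludes a one-point random attractor, even a weak one.

\section{Applications}
\label{sec:appl}

\subsection{The Brusselator}

Adding white noise to the parameter $b$ of the Brusselator gives
\begin{equation}
\label{eq:bruss}
\begin{aligned}
\dd x&=\bigl(a-(1+b)x+x^2y\bigr)\,\dd t-\sigma\chi(y)x\circ\dd W_t\;,\\
\dd y&=\bigl(bx-x^2y\bigr)\,\dd t+\sigma\chi(y)x\circ\dd W_t\;,
\end{aligned}
\end{equation}
with $a,b>0$ and $\chi\equiv1$. We work on $\R^2$. We also allow $\chi$ to be a smooth function equal to $0$ for $y\leq0$ and to $1$ for $y\geq1$, which keeps the positive quadrant invariant. The result is the same in both cases.

\begin{thm}[Chaos in the Brusselator]
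\label{thm:bruss}
Fix $a>0$ and $m\in\R$, and let $b=1+a^2+\frac12m\sigma\sqrt{a^2+2}$. As $\sigma\to0$, uniformly over ergodic stationary measures,
\[
\lambda=\frac{\sigma\sqrt{a^2+2}}{4}\Bigl(\Lambda\bigl(m,\kappa(a)\bigr)+o(1)\Bigr)\;,
\qquad
\kappa(a)=\frac{4a^4-7a^2+4}{3a(a^2+2)}\;.
\]
In particular, let $a\geq230$ or $a\leq1/500$, and $b=1+a^2$. Then for all sufficiently small $\sigma>0$ we have $\lambda>\sigma\sqrt{a^2+2}/40$, and~\eqref{eq:nosync} holds.
\end{thm}

\begin{proof}
The only equilibrium is $(a,b/a)$. With $\mu=b-1-a^2$ we have $\alpha=\mu/2$ and $\omega(0)=a$, so (A1) holds after a translation. For $\mu=\sigma=0$, the variable $u=x+y-a-b/a$ satisfies $\dot u=a-x$ and
\[
\ddot u+a^2u=2au\dot u+(a-a^{-1})\dot u^2-u\dot u^2-\dot u^3\;.
\]
Lemma~\ref{lem:c} gives $u_0=2(a-a^{-1})$, $u_2=(a-a^{-1}-2\icx)/3$ and
\[
c=\frac{a^2+2}{2}+\icx\,\frac{4a^4-7a^2+4}{6a}\;.
\]
This is the well-known twist of the Brusselator~\cite{Kur}. At the equilibrium the noise field has components $(0,a)$ in the variables $(u,\dot u)$. Hence $\gamma_1=-\icx/2$ and $\rho=\sqrt{a^2+2}/4$, which gives (A3).

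For (A4), write $\langle y\rangle=\sqrt{1+y^2}$ and set
\[
U_0=\tfrac12(x+y)^2+\tfrac72y^2-2\langle y\rangle\arctan x+C_0\;,\qquad
\Phi=x^2+x^2y^2+\langle y\rangle\;.
\]
For large $C_0$, the function $U_0$ is comparable to $1+x^2+y^2$. Along the deterministic flow, and up to terms bounded by $C(|x|+|xy|)$, the derivatives of its first three summands are at most
\[
-x^2+a\langle y\rangle\;,\qquad-7x^2y^2\;,\qquad(\pi+2)x^2y^2-2a\langle y\rangle\;.
\]
For the third we used $x^2/(1+x^2)\leq\min(|x|,x^2)$ and $\langle y\rangle\leq1+|y|$. Thus $f\cdot\nabla U_0\leq C-c_1\Phi$ for some $c_1>0$, uniformly for small $\mu$. The noise field $G=\chi(y)x(\partial_y-\partial_x)$ satisfies $|GU_0|\leq C|x|\langle y\rangle$ and $|G^2U_0|\leq C(x^2+|x|\langle y\rangle+\langle y\rangle)$. So $(GU_0)^2+|G^2U_0|\leq C\Phi$. For small $\sigma$ it follows that $L(U_0^3)\leq-U_0^2$ outside a compact set. The derivatives of $f^\sigma$ grow at most quadratically and those of the noise field at most linearly. Hence (A4) holds with suitable multiples of $U_0$ and $U_0^3$ as $\Psi$ and $U$.

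It remains to prove global stability for $\mu=\sigma=0$. Forward orbits are bounded by the above, and the equilibrium is asymptotically stable since $\re c>0$. A closed orbit would surround the equilibrium. It would lie in $\{x>0\}$, because $\dot x>0$ on $\{x=0\}$. In this half-plane, the Dulac function $D=x^{-2}\exp\bigl(2(a^{-1}-a)(x+y)\bigr)$ gives, with $s=x/a$,
\[
\dive(Df)=-(s-1)^2\Bigl(\frac2s+a^2\Bigr)D\;.
\]
This is negative off a line, so there is no closed orbit. The Poincar\'e--Bendixson theorem yields (A2).

Theorem~\ref{thm:main} now gives the asymptotics. For $a\geq230$ we have $\kappa(a)\geq4a/3-5/a>300$. For $a\leq1/500$ we have $\kappa(a)\geq(4-7a^2)/(3a(a^2+2))>300$. The last assertion follows from Theorems~\ref{thm:twist} and~\ref{thm:sync}.
\end{proof}

For these values of $a$ and small $\sigma$, Theorem~\ref{thm:Bax} shows that $\lambda$ is negative, positive and again negative at three increasing values of $b$ within $\cO(\sigma)$ of $1+a^2$. By contrast, $\kappa(1)=1/9$. So for $a=1$ the exponent at the Hopf point is negative, as the conjecture predicts.

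\subsection{A Predator--Prey Model}

Consider the Rosenzweig--MacArthur model at a Hopf point, with environmental noise:
\begin{equation}
\label{eq:RM}
\begin{aligned}
\dd x&=x\Bigl(1-\frac x2-\frac{y}{1+x}\Bigr)\dd t+\sigma s_1x\circ\dd W^1_t\;,\\
\dd y&=\eta y\Bigl(\frac{x}{1+x}-\frac13\Bigr)\dd t+\sigma s_2y\circ\dd W^2_t\;.
\end{aligned}
\end{equation}
Here $x,y,\eta>0$ and $(s_1,s_2)\neq(0,0)$. We use the coordinates $(\log x,\log y)$, in which the noise is additive.

\begin{thm}[Chaos in a predator--prey model]
If $\eta\geq120$ or $\eta\leq10^{-7}$, then for all sufficiently small $\sigma>0$ the system~\eqref{eq:RM} has $\lambda>0$ and satisfies~\eqref{eq:nosync}.
\end{thm}

\begin{proof}
We regard~\eqref{eq:RM} as a family independent of $\mu$, so that $m=0$. The equilibrium is $(1/2,9/8)$. For $\sigma=0$, put $u=\log(8y/9)$ and $\xi=x/(1+x)=1/3+\dot u/\eta$. Then
\[
\ddot u=-\tfrac98\eta\,\xi\bigl[(\xi-\tfrac13)^2+(\e^u-1)(1-\xi)^2\bigr]\;.
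\]
Thus $\omega^2=\eta/6$, $n_{11}=n_{21}=0$, and
\[
n_{20}=-\frac{\omega^2}{2}\;,\quad n_{30}=-\frac{\omega^2}{6}\;,\quad
n_{02}=-\frac1{16\omega^2}\;,\quad n_{12}=\frac3{16\omega^2}\;,\quad n_{03}=-\frac1{32\omega^4}\;.
\]
Lemma~\ref{lem:c} gives $\re c=3/(64\omega^2)$ and $\kappa=(64\omega^4+56\omega^2+1)/(18\omega)$. This exceeds $300$ in the stated ranges. Assumptions (A1) and (A3) are clear.

For (A4), let $S=x+y/\eta$. Then $\dot S=x(1-x/2)-y/3\leq-c_1S$ for $S\geq S_0$, with suitable $c_1,S_0>0$. Set
\[
U_0=\eta(x/2-\log x)+3y-\log y+(S-S_0)_+^3\;.
\]
Without the last term, the deterministic derivative of $U_0$ is
\[
-\eta(1-x/2)^2+\eta\,\frac{(1-x/2)y}{1+x}+\eta(3y-1)(\xi-\tfrac13)\;.
\]
This is continuous on the closed quadrant, strictly negative on both axes, and $\cO(1+S^2)$. Hence $\dot U_0\leq-c_2(1+S^3)$ outside a compact subset of the open quadrant. Applying $x\partial_x$ or $y\partial_y$ to $U_0$ once or twice gives $\cO(1+S^3)$, and $1+S^3\leq CU_0$. So for small $\sigma$ we have $L(U_0^2)\leq-c_2U_0(1+S^3)$ outside that set. Thus (A4) holds with multiples of $U_0^2$ and $U_0(1+S^3)$ as $U$ and $\Psi^2$.

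Finally, following~\cite{HHW}, take $D=(1+x)x^{-1}y^{\theta-1}$ with $\theta=3/(4\eta)$. In the variables $(x,y)$ we get $\dive(Df)=-y^{\theta-1}(2x-1)^2/(4x)$, and (A2) follows as before. Theorems~\ref{thm:twist}, \ref{thm:main} and~\ref{thm:sync} give the result.
\end{proof}

\section{Final Remarks}
\label{sec:final}

The number $300$ in Theorem~\ref{thm:twist} comes from a short argument and is far from optimal. Any better bound on $\Lambda$, such as an enclosure obtained by the method of~\cite{BCLR}, transfers to every system satisfying (A1)--(A5). Our proof does not give an explicit bound on how small $\sigma$ must be.

The results concern a window of width $\cO(\sigma)$ around the bifurcation. They say nothing about large relaxation oscillations, so that part of (M1) is not addressed here. Assumption (A5) enters only in Lemma~\ref{lem:cone}, where it prevents tangent vectors from lingering near the strongly contracting directions after a rare excursion.

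\appendix

\section{Proof of Theorem~\ref{thm:twist} (Explicit Twist Threshold)}
\label{app:twist}

Let $m=0$ and $\kappa\geq300$, and put $K=\kappa+\sqrt{1+\kappa^2}\geq600$. Rotate the $\zeta$-plane to coordinates $x+\icx y$ in which $(1+\icx\kappa)\zeta^2=\icx\sqrt{1+\kappa^2}\,(x+\icx y)^2$. In this appendix $r^2=x^2+y^2$ and $\partial_\theta=x\partial_y-y\partial_x$. Then~\eqref{eq:betaq} becomes
\[
\beta\cdot\nabla=-r^2(x\partial_x+y\partial_y)+(Kx^2-K^{-1}y^2)\,\partial_\theta\;,\qquad
q=-2r^2+(K+K^{-1})xy\;.
\]
In particular $\dive\beta=-2q-8r^2$. Let $\E$ denote integration against $p$, and $M_k=\E r^k$. Since $r^2$ is half-normal,
\[
M_2=\sqrt{2/\pi}\;,\qquad M_4=1\;,\qquad M_3\leq1\;.
\]
We express $\Lambda$ through a Fisher information. This idea is due to Bedrossian, Blumenthal and Punshon-Smith~\cite{BBPS}; for the finiteness of the information see also~\cite{BR}.

\begin{lem}
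\label{lem:fisher}
The quantity $I=\int|\nabla p|^2/p$ is finite, and $\Lambda(0,\kappa)=I/4-4M_2$.
\end{lem}

\begin{proof}
For $0<\eta<1$ let $\phi(s)=\log\frac{s+\eta}{\eta(1+\eta s)}$. This function is bounded and nonnegative on $[0,\infty)$, and $\phi'(s)$ increases to $1/s$ as $\eta\downarrow0$. Let $H_1,H_2$ be the primitives of $s\phi'(s)$ and $\phi(s)$ vanishing at $0$. Test the equation $\dive(\frac12\nabla p-\beta p)=0$ against $\chi\phi(p)$, with $\chi\in C_c^\infty$. This gives
\[
\frac12\int\chi\,\phi'(p)|\nabla p|^2
=-\int H_1(p)\dive(\chi\beta)+\frac12\int H_2(p)\Delta\chi+\int p\,\phi(p)\,\beta\cdot\nabla\chi\;.
\]
We have $0\leq H_1(p)\leq p$ and $0\leq H_2(p)\leq C_\eta p$, and $p$ has all moments. Let $\chi\uparrow1$ by dilation, and then $\eta\downarrow0$. We obtain $I/2=-\E\dive\beta=2\Lambda+8M_2$, by~\eqref{eq:FK}.
\end{proof}

Since $I<\infty$, the Cauchy--Schwarz inequality shows that $|\nabla p|$ has all moments. We may therefore integrate by parts against locally Lipschitz functions which grow polynomially together with their gradients. For such $F$,
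\begin{equation}
\label{eq:weak}
\E[\beta\cdot\nabla F]=\frac12\int\nabla F\cdot\nabla p\leq\frac12\bigl(I\,\E|\nabla F|^2\bigr)^{1/2}\;.
\end{equation}
Take $F=xy/\max(x^2,\delta^2)$ with $\delta>0$. Almost everywhere,
\[
|\nabla F|\leq r/\delta^2\;,\qquad|\partial_\theta F|\leq r^2/\delta^2\;,\qquad
|(x\partial_x+y\partial_y)F|\leq2r/\delta\;.
\]
So~\eqref{eq:weak} yields
\begin{equation}
\label{eq:upper}
K\,\E[x^2\partial_\theta F]\leq\frac{\sqrt{M_2I}}{2\delta^2}+\frac2\delta+\frac1{K\delta^2}\;.
\end{equation}
On the other hand, with $t=x/\delta$,
\[
x^2\partial_\theta F=r^2-1_{\{|t|<1\}}\bigl[x^2(1-t^2)+y^2(1+t^2)\bigr]\;.
\]
Here $x^2(1-t^2)\leq\delta^2/4$. The odd primitive $G(x)$ of $(1+t^2)1_{\{|t|<1\}}$ satisfies $|G|\leq4\delta/3$. Hence $\E[y^2G'(x)]=-\int y^2G\,\partial_xp\leq\frac43\delta\sqrt{I}$. Combining this with~\eqref{eq:upper}, we find
\[
\Bigl(\frac{4\delta}{3}+\frac{\sqrt{M_2}}{2K\delta^2}\Bigr)\sqrt I
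\geq M_2-\frac{\delta^2}{4}-\frac{2}{K\delta}-\frac1{K^2\delta^2}\;.
\]
For $\delta=1/10$ and $K\geq600$, the bracket is below $0.208$ and the right-hand side is above $0.761$. Thus $I>13.3$. Since $4M_2<3.2$, Lemma~\ref{lem:fisher} gives $\Lambda(0,\kappa)>0.1$. \qed

\section{Proof of Theorem~\ref{thm:conc} (Concentration)}
\label{app:conc}

We first record two standard facts.

\begin{lem}
\label{lem:stat}
Let $\nu$ be a stationary probability measure of a nonexplosive diffusion $Y$ with generator $\cL$, and let $F\in C^2$.
\begin{itemize}
\item[\rm(a)] If $F\geq0$ and $\cL F\leq\eta-G$, with $G\geq0$ and $\eta\geq0$ constant, then $\int G\,\dd\nu\leq\eta$.
\item[\rm(b)] If $\cL F$ and the rate of quadratic variation of $F(Y)$ are $\nu$-integrable, then $\int\cL F\,\dd\nu=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) It\^o's formula and localization give
\[
\frac1T\int_0^T\E^y[G(Y_t)\wedge N]\,\dd t\leq\min\{N,\eta+F(y)/T\}\;.
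\]
Integrate against $\nu$, and let $T\to\infty$ and then $N\to\infty$.

(b) In the stationary state, $F(Y_1)-F(Y_0)$ is integrable with mean $\int\cL F\,\dd\nu$. If $F$ is truncated at $\pm N$, the difference has mean zero and does not increase in modulus. Dominated convergence gives the claim.
\end{proof}

Put $h=r^2$, which depends smoothly on $\mu$. By~\eqref{eq:nf} there are $\delta,c_0>0$ such that, for small $\mu$,
\[
f\cdot\nabla h\leq2\alpha|z|^2-c_0h^2\qquad\text{on }\{h\leq2\delta\}\;.
\]
Since $|g_k\cdot\nabla h|^2\leq Ch$ and $|\alpha|\leq M\sigma$, Young's inequality gives on this set
\begin{equation}
\label{eq:local}
L(h^3)\leq-3c_0h^4+C(\sigma h^3+\sigma^2h^2)\leq-c_0h^4+C\sigma^4\;.
\end{equation}

We glue $h^3$ to $U$. By (A2) and the converse Lyapunov theorem~\cite{Kurz}, there is a smooth proper function $V$ with $V(0)=0$, such that $V>0$ and $f(\cdot,0)\cdot\nabla V<0$ away from $0$. Choose $N$ so large that $\{U<N\}$ contains the compact set of (A4), as well as $\{h\leq2\delta\}$ for all small $\mu$. Take smooth nondecreasing functions $\chi_i\geq0$ on $[0,\infty)$ as follows:
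\begin{itemize}
\item $\chi_1(s)=s^3$ for $s\leq\delta$, and $\chi_1$ is constant for $s\geq2\delta$;
\item $\chi_2'$ has compact support in $(0,\infty)$, and $\chi_2'(V)>0$ on $\{U\leq N+1\}\setminus\{h|_{\mu=0}<\delta\}$;
\item $\chi_3(s)=0$ for $s\leq N$, and $\chi_3'(s)=1$ for $s\geq N+1$.
\end{itemize}
Let $F=\chi_1(h)+\chi_2(V)+\chi_3(U)$, where the first term is extended by its constant value.

On a small open neighbourhood $\cN_0\subset\cN$ of $0$, the function $F-h^3$ is constant, so~\eqref{eq:local} applies to $F$. Outside a large ball, $LF=LU\leq-\Psi^2$. On the remaining compact set, consider first $\mu=\sigma=0$. Each of the three terms of $LF$ is then nonpositive, and at every point at least one is negative. By continuity, $LF$ is bounded above there by a negative constant for all small $(\mu,\sigma)$. Altogether, for some $c_1>0$,
\[
LF\leq C\sigma^4-c_1\bigl(h^41_{\cN}+\Psi^21_{\R^d\setminus\cN}\bigr)\;.
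\]
Lemma~\ref{lem:stat}(a) completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main} (Universal Law)}
\label{app:main}

The \texttt{projective process} is $(X_t,v_t)$, where $v_t=J_tv_0/|J_tv_0|$. Denote its generator by $\cL$. By It\^o's formula, $\log|J_tv_0|$ has drift $Q(X_t,v_t)$, where
\[
Q(x,v)=\langle v,Df^\sigma v\rangle
+\sigma^2\sum_k\Bigl(\tfrac12|Dg_kv|^2-\langle v,Dg_kv\rangle^2\Bigr)\;.
\]
By (A4), both $|Q|$ and the rate of quadratic variation are at most $C\Psi(x)$. We prove the following statement, which concerns all stationary measures of this process.

\begin{prop}
\label{prop:all}
Assume {\rm(A1)--(A5)} and~\eqref{eq:regime}. For any stationary probability measures $\nu_j$ of the projective process, $(\rho\sigma_j)^{-1}\int Q\,\dd\nu_j\to\Lambda(m,\kappa)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:all}]
Let $\pi$ be ergodic. Since $\Psi\in L^1(\pi)$, we have $\E\bigl|\log|J_tv|\bigr|\leq C(1+t)$ for every unit vector $v$. The subadditive ergodic theorem shows that $\lambda(\pi)$ exists and equals $\lim N^{-1}\E\log\|J_N\|$.

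For any invertible matrix $J$, the average of $\log|Jv|$ over the sphere differs from $\log\|J\|$ by at most a constant depending on $d$. Start the projective process from the product of $\pi$ and the uniform measure, and let $\nu^N$ be the average of its laws over $[0,N]$. Then $\lambda(\pi)=\lim\int Q\,\dd\nu^N$. All $\nu^N$ have first marginal $\pi$, so they are tight and $Q$ is uniformly integrable. Any limit point $\nu$ is stationary and satisfies $\lambda(\pi)=\int Q\,\dd\nu$.
\end{proof}

From now on we drop the index $j$. The first marginal of $\nu$ is stationary for~\eqref{eq:SDE}, so Theorem~\ref{thm:conc} applies to it.

\subsection{Alignment with the Centre Directions}

Fix a small ball $\cN$ around $0$ whose closure lies in the chart of Proposition~\ref{prop:nf}. Write $(v_c,v_s)\in\C\times\R^{d-2}$ for the components of a tangent vector in this chart. Set
\[
\cC=\{|v_s|\leq|v_c|\}\;,\qquad\cG=\{(x,v):x\in\cN,\ v\in\cC\}\;.
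\]

\begin{lem}
\label{lem:cone}
We have $\int_{\cG^c}\Psi\,\dd\nu=\cO(\sigma^3)$, and in particular $\nu(\cG^c)=\cO(\sigma^3)$.
\end{lem}

For $d=2$ this is contained in Theorem~\ref{thm:conc}. For $d\geq3$ we use a quantitative form of H\"ormander's theorem.

\begin{thm}[{\cite[Corollary~3.25]{KS}}]
\label{thm:KS}
Consider a Stratonovich equation on $\R^D$ whose drift $Y_0$ and noise fields $Y_1,\dots,Y_l$ are bounded together with all their derivatives. Let $Y_I$ run through $Y_1,\dots,Y_l$ and their iterated brackets with $Y_0,\dots,Y_l$ of length at most $\ell$. Suppose that at the initial point $y$, for some $\vartheta\in(0,1]$,
\[
\sum_I\langle Y_I(y),e\rangle^2\geq\vartheta\qquad\text{for all unit vectors }e\;.
\]
Then the law at time $1$ has a density bounded by $C\vartheta^{-N}$. The constants depend only on $D,l,\ell$, a bound on $|y|$, and the bounds on the fields and their derivatives.
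\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:cone} for $d\geq3$]
By Theorem~\ref{thm:conc}, it suffices to bound $\nu(\cG^c)$. We work in the coordinates $(z,w)$ and run the process from $\nu$ until time $T+1$, where $T$ is an integer. Let $M_*=\operatorname{diag}(\e^{\icx\omega(0)},\e^{A(0)})$ and $\theta=\|\e^{A(0)}\|<1$. Fix $\eta>0$ with $\theta_+:=\theta+2\eta<\theta_-:=1-2\eta$. Let $M_i$ be the derivative of the flow from time $i$ to time $i+1$.

\emph{Step 1: a good event.} Choose a ball $\cN_0\subset\cN$ so small that, for small $\mu$, deterministic orbits from $\cN_0$ stay well inside $\cN$ for unit time and have time-one derivative within $\eta/2$ of $M_*$. At each integer time, $X$ lies outside $\cN_0$ with probability $\cO(\sigma^4)$. By the Burkholder and Gronwall inequalities, applied to the stopped process, the solution and its derivative deviate from their deterministic versions by a fixed amount within unit time with probability $\cO(\sigma^4)$. So, outside an event of probability $\cO((T+1)\sigma^4)$, we have $X_0\in\cN_0$, the path stays in $\cN$, and $\|M_i-M_*\|\leq\eta$ for $0\leq i\leq T$.

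\emph{Step 2: linear algebra.} On this event each $M_i$ maps $\cC$ into itself. It multiplies $|v_c|$ by at least $\theta_-$ on $\cC$, and $|v_s|$ by at most $\theta_+$ off $\cC$. Let $M=M_T\cdots M_1$. If $Mu\notin\cC$, then $u$ and all its intermediate images lie outside $\cC$, so $|Mu|\leq\sqrt2\,\theta_+^T|u|$.

The subspace $S=M^{-1}\{v_c=0\}$ has codimension two and meets $\cC$ only at $0$. Write a unit vector as $v=e+u$, with $e_s=0$ and $u\in S$. Then $|u|\leq\sqrt2$. If $Mv\notin\cC$, we get $\theta_-^T|e|\leq|Me|\leq|Mv|+|Mu|\leq4\theta_+^T$. Hence
\begin{equation}
\label{eq:close}
v_{T+1}\notin\cC\quad\Longrightarrow\quad\dist(v_1,S)\leq\varrho:=4(\theta_+/\theta_-)^T\;.
\end{equation}
The subspace $S$ is determined by $X_1$ and the noise increments after time $1$. We set $S=\{v_c=0\}$ if the path leaves $\cN$ during $[1,T+1]$.

\emph{Step 3: anticoncentration.} Let $W^0$ be an additional independent Brownian motion, and consider $(X_t,\e^{\sigma W^0_t}J_tv_0)\in\R^{2d}$, with $X_0\in\cN_0$ and $|v_0|=1$. The new noise field is radial in the second variable and does not change its direction. Shrinking $\cN_0$ if necessary, (A5) and compactness give an $\ell$ such that the brackets of length at most $\ell$ span uniformly at all these initial points, for small $\mu$. Each bracket carries a factor $\sigma^i$ with $i\leq\ell$, so $\vartheta\geq c_1\sigma^{2\ell}$.

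Cut off the coefficients outside a fixed compact set. As in Step~1, this changes the process on $[0,1]$ with probability $\cO(\sigma^4)$. By Theorem~\ref{thm:KS}, the modified process has at time $1$ a density bounded by $C\sigma^{-N'}$, supported in a fixed ball. Condition on the initial point and on the increments after time $1$. The points of the ball whose direction satisfies the inequality in~\eqref{eq:close} then form a set of volume $\cO(\varrho)$, by Fubini's theorem.

By stationarity, $\nu(\cG^c)\leq C(T+1)\sigma^4+C\sigma^{-N'}\varrho$. Taking $T$ to be a large multiple of $|\log\sigma|$ proves the lemma.
\end{proof}

\subsection{Blow-Up and Averaging}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Multiplying $z$ by a positive constant changes neither $\kappa$ nor $\rho$. We may thus assume $c=1+\icx\kappa$. On $\cG$, Proposition~\ref{prop:nf} and It\^o's formula give
\begin{align*}
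\dd z&=\bigl[(\alpha+\icx\omega)z-c(\mu)|z|^2z+\cO(r^4+\sigma^2)\bigr]\dd t
+\sigma\sum_k\bigl(\gamma_k+\cO(r+|\mu|)\bigr)\dd W^k_t\;,\\
\dd\log v_c&=\Bigl[\alpha+\icx\omega-c(\mu)\Bigl(2|z|^2+z^2\frac{\bar v_c}{v_c}\Bigr)+\cO(r^3+\sigma^2)\Bigr]\dd t
+\sum_k\cO(\sigma)\,\dd W^k_t\;.
\end{align*}
Here $v_c$ is the centre component of the unnormalized vector $J_tv_0$, and we used $|v_s|\leq|v_c|$. Put
\[
\eps=\rho\sigma\;,\qquad\psi=\arg v_c\;,\qquad
\zeta=\eps^{-1/2}z\e^{-\icx\psi}\;,\qquad R=\eps^{-1/2}r\;.
\]
Then $|\zeta|\leq R$, and $\int_{\cG}R^8\,\dd\nu\leq C$ by Theorem~\ref{thm:conc}. The frequency $\omega$ cancels in the equation for $\zeta$, and we obtain
\begin{equation}
\label{eq:blowup}
\begin{aligned}
\dd\zeta&=\eps\bigl[\beta(\zeta)+o(1)(1+R^4)\bigr]\dd t
+\sqrt\eps\sum_k\bigl[\rho^{-1}\gamma_k\e^{-\icx\psi}+o(1)(1+R)\bigr]\dd W^k_t\;,\\
\dd\psi&=\bigl[\omega+\cO(\eps)(1+R^2)\bigr]\dd t+\sum_k\cO(\eps)\,\dd W^k_t\;.
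\end{aligned}
\end{equation}
The drift of $\log|v_c|$ is $\eps[q(\zeta)+o(1)(1+R^4)]$. All the terms $o(1)$ are uniform on $\cG$.

Choose a smooth cut-off function $\chi(x,v)$ which equals $1$ near $\cG$. We take it with compact support in the part of the chart where $|v_s|\leq2|v_c|$, and with derivatives bounded uniformly in $\mu$. The function $F_0=\chi\log(|v_c|/|v|)$ is smooth and compactly supported, so $\int\cL F_0\,\dd\nu=0$. On $\cG$, the sum $Q+\cL F_0$ is the drift of $\log|v_c|$. Off $\cG$ it is $\cO(\Psi)$. Let $\tilde\nu$ be the image of $\nu|_{\cG}$ under $\zeta$. Lemma~\ref{lem:cone} gives
\begin{equation}
\label{eq:reduce}
\eps^{-1}\int Q\,\dd\nu=\int q\,\dd\tilde\nu+o(1)\;.
\end{equation}

We identify the limit of $\tilde\nu$ by the perturbed test function method~\cite{PSV}. Let $F\in C_c^\infty(\C)$ be real, and put $\Gamma=\rho^{-2}\sum_k\gamma_k^2$. Since $\rho^{-2}\sum_k|\gamma_k|^2=2$, equation~\eqref{eq:blowup} gives on $\cG$
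\[
\eps^{-1}\cL[F(\zeta)]=\cA F(\zeta)+\re\bigl(\Gamma\e^{-2\icx\psi}\partial_\zeta^2F\bigr)+o(1)(1+R^4)\;.
\]
The middle term is cancelled by the corrector
\[
F_1(\zeta,\psi)=\re\Bigl(\frac{\Gamma\e^{-2\icx\psi}}{2\icx\omega}\,\partial_\zeta^2F\Bigr)\;,
\qquad
\cL F_1=-\re\bigl(\Gamma\e^{-2\icx\psi}\partial_\zeta^2F\bigr)+o(1)(1+R^4)\;.
\]
The function $\hat F=\chi\cdot(F+\eps F_1)$ is smooth and compactly supported, and its derivatives up to order two are $\cO(\eps^{-1})$. So $\cG^c$ contributes $\cO(\sigma^3/\eps)=o(\eps)$ to the identity $\int\cL\hat F\,\dd\nu=0$. It follows that $\int\cA F\,\dd\tilde\nu\to0$.

The measures $\tilde\nu$ have mass tending to one and bounded eighth moments. Each limit point is thus a probability measure annihilating $\cA F$ for all $F\in C_c^\infty$. The martingale problem for $\cA$ is well posed, so such a measure is stationary by Echeverr\'ia's theorem~\cite{Ech}. It therefore has density $p$. Since $q$ is quadratic, $\int q\,\dd\tilde\nu\to\int qp$. The proposition follows from~\eqref{eq:reduce} and~\eqref{eq:FK}.
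\end{proof}

\section{Proof of Theorem~\ref{thm:sync} (Failure of Synchronization)}
\label{app:sync}

We compare the two-point motion near the diagonal with the linearized flow, as in~\cite{BS}, using an occupation-measure argument familiar from stochastic persistence~\cite{SBA}. Proposition~\ref{prop:all} holds for every choice of the $\nu_j$. Hence, for all large $j$,
\begin{equation}
\label{eq:allpos}
\int Q\,\dd\nu>0\qquad\text{for every stationary measure $\nu$ of the projective process.}
\end{equation}
Fix such a $j$, and write $X'=X+sv$ with $s>0$ and $|v|=1$. The difference $X'-X$ solves a linear It\^o equation with coefficient matrices
\[
\int_0^1Df^\sigma(X+\tau sv)\,\dd\tau\;,\qquad\sigma\int_0^1Dg_k(X+\tau sv)\,\dd\tau\;.
\]
Therefore $(X,v,s)$ extends to a nonexplosive Feller diffusion with smooth coefficients on $\R^d\times\Sph^{d-1}\times[0,\infty)$. Both $\{s>0\}$ and $\{s=0\}$ are invariant, and the latter carries the projective process.

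Let $\Theta$ be a smooth nondecreasing function with $\Theta(u)=u$ for $u\leq0$, constant for $u\geq1$. The drift $\hat Q$ of $\Theta(\log s)$ extends continuously to $\{s=0\}$, where it equals $Q$. By (A4), both $|\hat Q|$ and the rate of quadratic variation of $\Theta(\log s)$ are at most $C(\Psi(x)+\Psi(x+sv))$.

Let $\hat\nu_T$ be the average over $[0,T]$ of the laws of $(X_t,v_t,s_t)$. By~\eqref{eq:avg}, applied to both solutions, these measures are tight for $T\geq1$, and $\hat Q$ is uniformly integrable. Let $\hat\nu$ be a limit along a sequence $T_i\to\infty$. It is stationary and integrates $\Psi(x)+\Psi(x+sv)$. Since $\Theta$ is bounded above,
\[
\int\hat Q\,\dd\hat\nu=\lim_{i\to\infty}\frac{\E\,\Theta(\log s_{T_i})-\Theta(\log s_0)}{T_i}\leq0\;.
\]
The restrictions of $\hat\nu$ to $\{s>0\}$ and $\{s=0\}$ are both stationary. The first contributes zero to this integral, by Lemma~\ref{lem:stat}(b). If the second were nonzero, it would contribute a positive amount by~\eqref{eq:allpos}. Hence $\hat\nu\{s=0\}=0$ for every limit point $\hat\nu$.

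If~\eqref{eq:nosync} failed, there would be $\eta>0$, $\delta_i\to0$ and $T_i\to\infty$ with $\hat\nu_{T_i}\{s\leq\delta_i\}\geq\eta$. A limit point would give mass at least $\eta$ to every closed set $\{s\leq\delta\}$, and so to $\{s=0\}$. This contradiction proves the theorem. \qed

\begin{thebibliography}{99}
\small

\bibitem{ABS} L.~Arnold, G.~Bleckert and K.~R.~Schenk-Hopp\'e. The stochastic Brusselator: parametric noise destroys Hopf bifurcation. In \emph{Stochastic Dynamics}, 71--92. Springer, 1999.

\bibitem{Bax} P.~H.~Baxendale. Lyapunov exponents and shear-induced chaos for a Hopf bifurcation with additive noise. arXiv:2312.03962.

\bibitem{BG} P.~H.~Baxendale and L.~Goukasian. Lyapunov exponents for small random perturbations of Hamiltonian systems. \emph{Ann. Probab.} 30 (2002).

\bibitem{BS} P.~H.~Baxendale and D.~W.~Stroock. Large deviations and stochastic flows of diffeomorphisms. \emph{Probab. Theory Related Fields} 80 (1988).

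\bibitem{BBPS} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith. A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations. \emph{Invent. Math.} 227 (2022).

\bibitem{BR} V.~I.~Bogachev and M.~R\"ockner. Regularity of invariant measures on finite and infinite dimensional spaces and applications. \emph{J. Funct. Anal.} 133 (1995).

\bibitem{BCLR} M.~Breden, H.~Chu, J.~S.~W.~Lamb and M.~Rasmussen. Rigorous enclosure of Lyapunov exponents of stochastic flows. arXiv:2411.07064.

\bibitem{CE} D.~Chemnitz and M.~Engel. Positive Lyapunov exponent in the Hopf normal form with additive noise. \emph{Comm. Math. Phys.} 402 (2023); arXiv:2212.06547.

\bibitem{CF} H.~Crauel and F.~Flandoli. Additive noise destroys a pitchfork bifurcation. \emph{J. Dynam. Differential Equations} 10 (1998).

\bibitem{DNR} R.~E.~L.~DeVille, N.~Sri Namachchivaya and Z.~Rapti. Stability of a stochastic two-dimensional non-Hamiltonian system. \emph{SIAM J. Appl. Math.} 71 (2011).

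\bibitem{DELR} T.~S.~Doan, M.~Engel, J.~S.~W.~Lamb and M.~Rasmussen. Hopf bifurcation with additive noise. \emph{Nonlinearity} 31 (2018).

\bibitem{Ech} P.~Echeverr\'ia. A criterion for invariant measures of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982).

\bibitem{EO} M.~Engel and G.~Olic\'on-M\'endez. Noise-induced instabilities in a stochastic Brusselator. arXiv:2305.18021.

\bibitem{HHW} S.~B.~Hsu, S.~P.~Hubbell and P.~Waltman. Competing predators. \emph{SIAM J. Appl. Math.} 35 (1978).

\bibitem{Kur} Y.~Kuramoto. \emph{Chemical Oscillations, Waves, and Turbulence}. Springer, 1984.

\bibitem{Kurz} J.~Kurzweil. On the inversion of Lyapunov's second theorem on stability of motion. \emph{Czechoslovak Math. J.} 6 (1956).

\bibitem{KS} S.~Kusuoka and D.~W.~Stroock. Applications of the Malliavin calculus, Part II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985).

\bibitem{Kuz} Yu.~A.~Kuznetsov. \emph{Elements of Applied Bifurcation Theory}. Third edition, Springer, 2004.

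\bibitem{LY} K.~K.~Lin and L.-S.~Young. Shear-induced chaos. \emph{Nonlinearity} 21 (2008).

\bibitem{PSV} G.~C.~Papanicolaou, D.~W.~Stroock and S.~R.~S.~Varadhan. Martingale approach to some limit theorems. In \emph{Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{SBA} S.~J.~Schreiber, M.~Bena\"im and K.~A.~S.~Atchad\'e. Persistence in fluctuating environments. \emph{J. Math. Biol.} 62 (2011).

\bibitem{TW} F.~Truman-Williams. Stability and synchronisation in modelling an oscillatory stochastic reaction network. arXiv:2412.17093.

\bibitem{WY} Q.~Wang and L.-S.~Young. Strange attractors in periodically-kicked limit cycles and Hopf bifurcations. \emph{Comm. Math. Phys.} 240 (2003).

\end{thebibliography}

\end{document}
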